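\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\tr}{\op{tr}}
\newcommand{\SL}{\op{SL}(2,\C)}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\gen}{\chi_{\mathrm{gen}}}
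\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The sign of the $\SL$ Casson and Casson-Lin invariants]{On the sign of the sheaf-theoretic $\mathbf{SL}(2,\mathbb{C})$ Casson and Casson-Lin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sheaf-theoretic $\SL$ Casson-Lin invariant is unbounded below on hyperbolic knots in $S^3$, and that the full $\SL$ Casson invariant of Abouzaid and Manolescu is unbounded below on hyperbolic integral homology spheres. In contrast, the Casson-Lin invariant is positive for sufficiently twisted knots. We also establish a connected sum formula for every weight $\tau\neq\pm2$ and all closed oriented $3$-manifolds, which settles the additivity question of C\^ot\'e and Manolescu. The proofs combine Behrend functions, hyperbolic Dehn filling and the geometry of polygons on the complex $2$-sphere.
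\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

Abouzaid and Manolescu \cite{AM} attach to a closed oriented $3$-manifold $Y$ a sheaf-theoretic model $\HP^*(Y)$ for $\SL$ Floer homology. Its Euler characteristic $\lambda^P(Y)$ is the \emph{full $\SL$ Casson invariant}. For a knot $K\subset Y$ and a weight $\tau\neq\pm2$ there are analogous groups $\HP^*_\tau(K)$, built from irreducible representations with meridian trace $\tau$ \cite{CM,CN}. C\^ot\'e and Neithalath \cite{CN} showed that their Euler characteristic $\chi_\tau(K)$ has the same value for all but finitely many $\tau$. This value is the \emph{$\SL$ Casson-Lin invariant} $\chi_{CL}(K)$.

Both invariants are meant to count flat connections. Unlike in the $\op{SU}(2)$ theory, every isolated connection counts positively, because complex intersections are positive. For example, if the character scheme of a knot in $S^3$ is reduced and one-dimensional, then $\chi_{CL}$ is the $l$-degree of the $\widehat A$-polynomial \cite{CM}. This suggests that the invariants might be degrees or dimensions in general, at least for hyperbolic manifolds, where the holonomy always supplies a positive contribution. Our main result rules this out.

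\begin{theoremletter}\label{thm:negative}
\begin{itemize}
\item[(i)] There are hyperbolic knots $K_j\subset S^3$ with $\chi_{CL}(K_j)\to-\infty$.
\item[(ii)] There are hyperbolic integral homology spheres $Y_j$ with $\lambda^P(Y_j)\to-\infty$.
\end{itemize}
Both sequences can be chosen to have bounded volume.
\end{theoremletter}

In these examples the positive-dimensional families of flat connections outweigh all the isolated ones together, and the Floer homology has larger rank in odd degrees than in even degrees. Taking connected sums with trefoils, each of which adds $1$ to $\chi_{CL}$, we obtain the following.

\begin{corollary}
Every integer is the $\SL$ Casson-Lin invariant of a nontrivial knot in $S^3$.
\end{corollary}

Positivity does hold once every part of a diagram is sufficiently twisted. Consider a prime, twist-reduced knot diagram with $r\geq2$ twist regions, and let $K(N_1,\dots,N_r)$ be the knot obtained by adding $N_i$ full twists to the $i$-th region.

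\begin{theoremletter}\label{thm:positive}
If $0\ll|N_1|\ll\dots\ll|N_r|$, meaning that each $|N_i|$ is large in terms of the diagram and of $N_1,\dots,N_{i-1}$, then $\chi_{CL}(K(N_1,\dots,N_r))>0$.
\end{theoremletter}

The proof of Theorem \ref{thm:negative} requires control at points where irreducible representations degenerate to abelian ones. These are also the points which confine the additivity theorem of \cite{CN} to generic $\tau$, and we can remove that restriction. Write $h(Y)$ for the order of $H_1(Y;\Z)$ if this group is finite, and put $h(Y)=0$ otherwise.

\begin{theoremletter}\label{thm:sum}
Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be knots in closed oriented $3$-manifolds. For every $\tau\in\C-\{\pm2\}$,
$$\chi_\tau(K_1\#K_2)=h(Y_2)\,\chi_\tau(K_1)+h(Y_1)\,\chi_\tau(K_2).$$
\end{theoremletter}

C\^ot\'e and Manolescu asked in the introduction of \cite{CM} whether $\chi_\tau$ is additive for all knots in $S^3$ and all $\tau\in(-2,2)$. Theorem \ref{thm:sum} shows that it is.

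\subsection{Earlier work}

Curtis \cite{Curtis} defined an $\SL$ Casson invariant which counts only isolated characters, and so is never negative. Boden and Curtis \cite{BC} extended it to knots by studying its growth under surgery, and found a nontrivial knot on which it vanishes. Proposition \ref{prop:filling} below is an analog of their growth statement. We know of no earlier example of a knot in $S^3$, or of a hyperbolic manifold, whose sheaf-theoretic invariant is negative. Our examples are not explicit, and we do not decide whether $\chi_{CL}$ can vanish on a hyperbolic knot.

Several ingredients come from elsewhere. Spaces of polygons appear in the representation varieties of pretzel and Montesinos knots in work of Zentner \cite{Zentner} and of Paoluzzi and Porti \cite{PP}. Our estimate for inscribed polygons adapts a count going back to M\"obius and Robbins; see \cite{MRR}. Proposition \ref{prop:slice} refines the argument of \cite[Sec.\ 3]{CN}. Theorem \ref{thm:sum} combines the $\C^*$-action of \cite{CM,CN} with localization of the Behrend function at fixed points, as in \cite{BF,JS,LQ}.

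\subsection{Summary of the proofs}

It is not hard to produce one family of representations which counts negatively. If two representations are glued along a torus or an annulus, the gluing parameter ranges over $\C^*$ when the holonomy is semisimple and over $\C$ when it is parabolic. The corresponding signed Euler characteristics are $0$ and $-1$. The difficulty is that a hyperbolic manifold has no essential tori or annuli. Destroying them creates many new representations, which we cannot list and whose isolated points all count positively.

We overcome this by making the two kinds of representations grow at different rates. Start with the $2$-parallel of the square knot. Drill out an arc complicated enough to destroy all essential tori and annuli, and fill the resulting ball with a pretzel tangle having $n$ highly twisted columns. Let $\gamma$ be the meridian of the arc. Up to a common positive factor, the count splits into two parts.
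\begin{itemize}
\item Representations with $\rho(\gamma)=1$ see only the homotopy class of the arc, so they retain the gluing parameters. They involve arbitrary polygonal chains on the complex $2$-sphere with $n$ prescribed side lengths, and they contribute exactly $-(n-1)2^n$.
\item Representations with $\rho(\gamma)\neq1$ depend on the arc in an unknown way. However, their chains are inscribed in a circle, and this forces their contribution to be $O(\sqrt n\,2^n)$.
\end{itemize}
For large $n$ the first part dominates.

Section \ref{sec:filling} shows that a highly twisted column can be replaced by a crossing circle with a general trace condition. Section \ref{sec:sum} treats abelian representations and proves Theorem \ref{thm:sum}. The two polygon counts are in Section \ref{sec:chains}. Theorems \ref{thm:negative} and \ref{thm:positive} are proved in Sections \ref{sec:negative} and \ref{sec:positive}.

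\section{Context and background material}

\subsection{Notation and conventions}

Schemes are of finite type over $\C$. A property holds at a \emph{general} point if it holds on a dense Zariski open set, and at a \emph{very general} point if it holds off a countable union of proper closed subvarieties. We put $G=\SL$ and $\Gb=G/\{\pm1\}$, and $T\subset G$ is the diagonal torus.

For a connected manifold $M$, let $\Rs(M)$ be the scheme of representations $\pi_1M\to G$. Its tangent space at $\rho$ is the space of cocycles $Z^1(\pi_1M;\op{Ad}\rho)$. The irreducible locus is a principal $\Gb$-bundle over the character scheme $\Xs_{irr}(M)$. On this locus, imposing trace conditions therefore commutes with taking the quotient; see \cite[Sec.\ 2]{CM}. The exterior of a knot or link $L$ is denoted $E_L$.

\subsection{The Behrend function}

For a constructible function $f$ on $X$, write $\int_Xf\,d\chi=\sum_nn\,\chi(f^{-1}(n))$. Integration along the fibers of a morphism $\phi$ gives a constructible function $\phi_*f$ with the same integral. If a torus acts on $X$ and preserves $f$, the integral can be computed on the fixed locus.

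Every scheme $X$ has a Behrend function $\nu_X$, and we set $\chi_B(X)=\int_X\nu_X\,d\chi$. We use the following properties, from \cite[Sec.\ 1]{Behrend} and \cite[Sec.\ 4]{JS}.
\begin{itemize}
\item[(B1)] Embed $X$ in a smooth variety. Let $C_j$ be the irreducible components of the normal cone, $m_j>0$ their multiplicities, and $Z_j\subset X$ their images. Then $\nu_X=\sum_j(-1)^{\dim Z_j}m_j\op{Eu}(Z_j)$, where $\op{Eu}$ is the local Euler obstruction.
\item[(B2)] If $\phi:X\to X'$ is smooth of relative dimension $d$, then $\nu_X=(-1)^d\nu_{X'}\circ\phi$. In particular $\nu_X=(-1)^{\dim X}$ when $X$ is smooth. Also $\nu_{X\times X'}(x,x')=\nu_X(x)\nu_{X'}(x')$.
\item[(B3)] If the analytic germ $(X,x)$ is the critical locus of a holomorphic function $f$ on a manifold $V$, then $\nu_X(x)=(-1)^{\dim V}(1-\chi(\op{MF}_f(x)))$, where $\op{MF}$ is the Milnor fiber.
\end{itemize}
As explained in \cite{AM} and \cite[Sec.\ 2.4]{CN},
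$$\lambda^P(Y)=\chi_B(\Xs_{irr}(Y)),\qquad \chi_\tau(K)=\chi_B(\Xs^\tau_{irr}(K)),$$
where $\Xs^\tau_{irr}(K)\subset\Xs_{irr}(E_K)$ is the subscheme on which the meridian has trace $\tau$. We work only with these formulas.

\subsection{Standard facts about representations}

\begin{lemma}\label{lem:isotropy}
Let $M$ be a compact oriented $3$-manifold and $F\subset\partial M$ a connected subsurface whose complement consists of annuli and tori. Choose a homotopically nontrivial simple closed curve in each of these annuli and tori, and let $\Rs\subset\Rs(M)$ be defined by prescribing traces $\neq\pm2$ on these curves. Let $\rho\in\Rs$, and suppose that either
\begin{itemize}
\item[(a)] $F$ is a four-holed sphere and $\rho|_F$ is irreducible, or
\item[(b)] $F$ is a torus and $\rho(\pi_1F)$ contains an element of trace $\neq\pm2$.
\end{itemize}
Then the image of $T_\rho\Rs$ in $H^1(F;\op{Ad}\rho)$ has dimension at most one.
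\end{lemma}

\begin{proof}
By Poincar\'e duality, the image of $H^1(M;\op{Ad}\rho)$ in $H^1(\partial M;\op{Ad}\rho)$ is isotropic for the cup product. Classes tangent to $\Rs$ vanish on the chosen curves. So they vanish on each annulus, and on each complementary torus they lie in a line. These pieces contribute nothing to the pairing. Hence the image of $T_\rho\Rs$ is isotropic in the parabolic cohomology $H^1_{par}(F;\op{Ad}\rho)$. In both cases this is a symplectic vector space of dimension two.
\end{proof}

Let $J\subset S^3$ be a knot with meridian $\mu$ and longitude $\lambda$. We recall two more facts; see \cite[Sec.\ 6]{CCGLS} and \cite[Sec.\ 6]{CM}.
\begin{itemize}
\item[(K1)] Suppose that $\rho\in\Rs(E_J)$ is reducible, and that the squares of the eigenvalues of $\rho(\mu)$ are not roots of the Alexander polynomial. Then $\rho$ is abelian, and every cocycle factors through the abelianization. Consequently, evaluation at $\mu$ is an isomorphism $\Rs(E_J)\to G$ near $\rho$.
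\item[(K2)] For a trefoil, $\tr\rho(\mu)$ identifies $\Xs_{irr}(E_J)$ with the reduced curve $\C-\{\pm\sqrt3\}$. Irreducible representations satisfy $\rho(\lambda)=-\rho(\mu)^{\pm6}$, with opposite exponents for the two trefoils.
\end{itemize}

\section{Slicing and Dehn filling}\label{sec:filling}

\subsection{Transverse slices}

In the next proposition $X$ may be nonreduced in the directions normal to $S$. What matters is that $U$ does not depend on the slice.

\begin{proposition}\label{prop:slice}
Let $\phi:X\to V$ be a morphism to a smooth variety. Suppose that its set-theoretic image lies in a smooth connected closed subvariety $S$ of dimension $k$. Then there is a dense open $U\subset S$ with the following property. If a smooth locally closed subvariety $H\subset V$ of codimension $k$ meets $S$ transversally in a single point $s\in U$, then $\nu_{\phi^{-1}(H)}=(-1)^k\nu_X$ on $\phi^{-1}(s)$.
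\end{proposition}

\begin{proof}
The statement is local on $X$. By (B2) we may replace $V$ by an \'etale neighborhood of the generic point of $S$. So we may assume that $X$ is a closed subscheme of an affine variety $P=\mathbb A^r\times V$, with ideal $I$. Let $C=\op{Spec}\bigoplus I^m/I^{m+1}$ be the normal cone, with $C_j,m_j,Z_j$ as in (B1). Let $\mathfrak a$ be the ideal of $S$; it acts nilpotently on $\mathcal O_C$. After a further \'etale base change as in \cite[Sec.\ 3.2]{CN}, generic flatness and generic smoothness allow us to assume the following.
\begin{enumerate}
\item The $C_j$ and $Z_j$ are flat over $S$. For each $s$, the fibers $(C_j)_s$ are reduced, irreducible and pairwise distinct.
\item The finitely many nonzero modules $\mathfrak a^i\mathcal O_C/\mathfrak a^{i+1}\mathcal O_C$ are flat over $S$.
\item Each $Z_j$ has a Whitney stratification whose strata map submersively to $S$.
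\end{enumerate}

Near $s$, write $H=y^{-1}(0)$ for a submersion $y:V\to\mathbb A^k$. Then $y|_S$ is \'etale, so (2) shows that $C$ is flat over $\mathbb A^k$. Hence every $\mathcal O_P/I^m$ is flat over $\mathbb A^k$. It follows that the normal cone of $\phi^{-1}(H)$ in $\mathbb A^r\times H$ is $C\cap\{y=0\}$, whose components are the $(C_j)_s$.

At the generic point of $(C_j)_s$, the coordinates of $y$ form a system of parameters and a regular sequence in $\mathcal O_C$. The length of $\mathcal O_C/(y)$ there is therefore the Samuel multiplicity $e(y;\mathcal O_C)$. By the associativity formula and (1), this is $m_j\,e(y;\mathcal O_{C_j})=m_j$. Thus
$$\nu_{\phi^{-1}(H)}=\sum_j(-1)^{\dim Z_j-k}m_j\op{Eu}((Z_j)_s).$$
Finally, the Euler obstruction is unchanged by slices transverse to a Whitney stratification (see \cite[Sec.\ 3.4]{CN}). By (3), $\op{Eu}((Z_j)_s)$ is the restriction of $\op{Eu}(Z_j)$.
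\end{proof}

\begin{corollary}\label{cor:family}
Let $\phi:X\to V$ be a morphism of schemes.
\begin{itemize}
\item[(a)] If $V$ is smooth and connected, then $\nu_{X_s}=(-1)^{\dim V}\nu_X|_{X_s}$ for general $s\in V$.
\item[(b)] The function $s\mapsto\chi_B(X_s)$ is constructible. In particular it is bounded.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is the case $S=V$. For (b), restrict to a smooth connected open subset of $V_{red}$. By (a), the function agrees generically there with the constructible function $\pm\phi_*\nu$. Now use Noetherian induction.
\end{proof}

\subsection{Growth under filling}

\begin{definition}
A \emph{marked manifold} is a compact connected oriented $3$-manifold $M$ bounded by $r\geq0$ tori, with an essential simple closed curve chosen on each. Taking traces on these curves gives a morphism $\Xs_{irr}(M)\to\C^r$. We let $\gen(M)$ be $\chi_B$ of its general fiber.
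\end{definition}

This is well defined by Corollary \ref{cor:family}. It equals $\lambda^P$ for a closed manifold, and $\chi_{CL}$ for a knot exterior marked by the meridian.

\begin{proposition}\label{prop:filling}
Let $\beta$ be one of the marking curves of $M$, and complete it to a basis $\alpha,\beta$ of the fundamental group of its torus. Let $M(N)$ be the Dehn filling along $\alpha\beta^N$, with the remaining markings. Then
$$\gen(M(N))=\tfrac12|N|\,\gen(M)+O(1)\qquad\text{as }|N|\to\infty.$$
\end{proposition}

\begin{proof}
Fix very general traces on the other marking curves. Let $\Rs$ and $\Xs$ be the resulting schemes of irreducible representations and characters of $M$. Write $A=\rho(\alpha)$ and $B=\rho(\beta)$, and let $\Xs(N)\subset\Xs$ be defined by $AB^N=1$. Then $\gen(M(N))=\chi_B(\Xs(N))$ for all $N$, and $\gen(M)$ is $\chi_B$ of a general fiber of $\tr B:\Xs\to\C$.

Over $\{\tr B\neq\pm2\}\subset\Xs$, the choice of an eigenline of $B$ defines an \'etale double cover $\widetilde\Xs$. The eigenvalues of $A$ and $B$ on this line give a morphism $\phi=(a,b):\widetilde\Xs\to(\C^*)^2$. Its image has dimension at most one, by Lemma \ref{lem:isotropy}(b).

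\emph{Step 1: $\Xs(N)$ splits into pieces with uniformly bounded $\chi_B$.} Choose a nonzero Laurent polynomial vanishing on the image of $\phi$ and on $\{b=\pm1\}$. Commuting matrices are simultaneously triangularizable, so its value at $(A,B)$ is nilpotent at each point of $\Rs$. Hence some power $\Phi$ of it satisfies $\Phi(A,B)=0$ identically on the scheme $\Rs$. Let $d$ be the number of monomials of $\Phi$. For large $|N|$, the Laurent polynomial $\Phi(z^{-N},z)$ also has $d$ monomials. By the Vandermonde determinant, its nonzero roots have multiplicity less than $d$.

This polynomial annihilates $B$ over $\Xs(N)$. So $\Xs(N)$ is a finite disjoint union of open and closed subschemes $\Xs(N,b)=\Xs(N,b^{-1})$, on which $B$ has eigenvalues $b^{\pm1}$. On such a piece, $B-b'$ is invertible for all $b'\neq b^{\pm1}$. Therefore $\Xs(N,b)$ is the quotient of the subscheme of $\Rs$ defined by
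$$(B-b)^d(B-b^{-1})^d=0,\qquad A=q(B),$$
where $q$ is the polynomial of degree less than $2d$ congruent to $z^{-N}$ modulo $(z-b)^d(z-b^{-1})^d$. As $(b,q)$ ranges over $\C^*\times\C^{2d}$, these equations define a single algebraic family. Corollary \ref{cor:family}(b) bounds $\chi_B(\Xs(N,b))$ independently of $N$ and $b$.

\emph{Step 2: counting the pieces.} Let $S_j$ be the one-dimensional components of the closure of the image of $\phi$. Let $d_j$ be the degree of $b$ on $S_j$, with $d_j=0$ if $b$ is constant. By Proposition \ref{prop:slice} and the constructibility of $\phi_*\nu$, there are integers $w_j$ and cofinite subsets $U_j\subset S_j\cap\{b\neq\pm1\}$ with the following property. Whenever a smooth curve crosses $S_j$ transversally at $p\in U_j$, the part of its preimage lying over $p$ has $\chi_B=w_j$. Applying this to a general level curve of $b$ gives
$$\gen(M)=\sum_jd_jw_j.$$

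Now consider the curve $\{ab^N=1\}$. For $b\neq\pm1$, the part of its preimage over $(b^{-N},b)$ is isomorphic to $\Xs(N,b)$. On the smooth projective model of $S_j$, the function $ab^N$ is nonconstant for large $|N|$, of degree $|N|d_j+O(1)$. The nonzero form $da/a+N\,db/b$ has at most simple poles, all in a fixed finite set. So it has $O(1)$ zeros, counted with multiplicity. It follows that $ab^N=1$ has $|N|d_j+O(1)$ simple solutions in $U_j$, and $O(1)$ other solutions. Each piece with $b\neq\pm1$ occurs twice, and Step 1 bounds all the exceptional pieces. We conclude that $\chi_B(\Xs(N))=\frac12|N|\sum_jd_jw_j+O(1)$.
\end{proof}

\section{Additivity for every weight}\label{sec:sum}

Fix $\tau=t+t^{-1}\neq\pm2$. For a knot $K\subset Y$ with meridian $m$, let $\mathscr F(K)\subset\Rs(E_K)$ be the closed subscheme defined by $\rho(m)=\op{diag}(t,t^{-1})$. The torus $T$ acts on it by conjugation. A point is reducible exactly when it is upper or lower triangular, and a point which is not diagonal has stabilizer $\{\pm1\}$. The irreducible locus is a principal $T/\{\pm1\}$-bundle over $\Xs^\tau_{irr}(K)$.

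The fixed subscheme $\mathscr F(K)^T$ consists of the diagonal representations. It is either empty or a torsor for $\op{Hom}(H_1(Y),\C^*)$. It is nonempty if $b_1(Y)=0$, since $m$ then has infinite order in $H_1(E_K)$. Hence
\begin{equation}\label{eq:fixed}
(-1)^{b_1(Y)}\chi(\mathscr F(K)^T)=h(Y).
\end{equation}
Van Kampen's theorem gives $\mathscr F(K_1\#K_2)=\mathscr F(K_1)\times\mathscr F(K_2)$.

\begin{proposition}\label{prop:abelian}
If $\rho\in\mathscr F(K)$ is diagonal, then $\nu_{\mathscr F(K)}(\rho)=(-1)^{b_1(Y)}$. In particular, $\nu_{\Rs(Y)}=(-1)^{b_1(Y)}$ at every diagonal representation of $\pi_1Y$.
\end{proposition}

\begin{proof}
The second statement is the case of the unknot in $Y$, for which $\mathscr F(K)=\Rs(Y)$. To prove the first, we present $\mathscr F=\mathscr F(K)$ near $\rho$ as the critical locus of an invariant function.

Choose a knot $K_0\subset S^3$ such that $\Xs^\tau_{irr}(K_0)$ has a reduced isolated point. The trefoil works unless $\tau=\pm\sqrt3$, in which case the $(2,5)$ torus knot does. This point gives a free open orbit of $T/\{\pm1\}$ in $\mathscr F(K_0)$, and hence an open embedding $\mathscr F\subset\Xs^\tau_{irr}(K\#K_0)$.

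As in \cite[Sec.\ 4.2]{CN}, the latter scheme is the intersection of two Lagrangians $L_0,L_1$ in a holomorphic symplectic manifold $X^\tau_{irr}(\Sigma)$. Here the Heegaard surface $\Sigma$ is divided by a meridian $c$ into two halves, one for each summand. Near $L_0\cup L_1$ the holonomy of $c$ has a distinguished eigenvalue close to $t$, so its centralizer is identified with $T$. Conjugating one half by this centralizer defines a holomorphic $T$-action. It preserves $L_0$ and $L_1$ and extends the action on $\mathscr F$. It is symplectic, being Goldman's Hamiltonian twist flow along $c$ \cite{Goldman}.

By the equivariant Darboux theorem for $S^1\subset T$, there are holomorphic Darboux coordinates $(q_i,p_i)$ centered at $\rho$ which are weight vectors, with $L_0=\{p=0\}$. For some partition $I\sqcup I'$ of the indices, $(q_I,p_{I'})$ are coordinates on $L_1$. The form $p_I\,dq_I-q_{I'}\,dp_{I'}$ is closed and invariant on $L_1$, so it has an invariant primitive $S(q_I,p_{I'})$. Then $L_0\cap L_1$ is the critical locus of the invariant function $f=S(q_I,0)$ on a neighborhood of $0$ in the $S^1$-representation $V=\C^I$.

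Let $V_0\subset V$ be the fixed subspace. The circle acts on the Milnor fiber of $f$, with fixed set the Milnor fiber of $f|_{V_0}$. So these two fibers have the same Euler characteristic. The critical locus of $f|_{V_0}$ is $\mathscr F^T$, which is smooth of dimension $b_1(Y)$. By (B3),
$$\nu_{\mathscr F}(\rho)=(-1)^{\dim V-\dim V_0}(-1)^{b_1(Y)}.$$

It remains to show that the sum of the nonzero weight spaces of $V$ has even dimension. This is true of $V/T_\rho\mathscr F$, on which the Hessian of $f$ is a nondegenerate invariant form. As for $T_\rho\mathscr F$, write $\op{Ad}\rho=\C\oplus\C_\theta\oplus\C_{\theta^{-1}}$, where $\theta(m)=t^2\neq1$. Tangent vectors are cocycles vanishing on $m$, so the nonzero weight spaces are $H^1(E_K;\C_{\theta^{\pm1}})$. With these coefficients, $H^0(E_K)$, $H^3(E_K)$ and $H^*(\partial E_K)$ all vanish. Since $\chi(E_K)=0$, Poincar\'e duality gives
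$$\dim H^1(E_K;\C_\theta)=\dim H^2(E_K;\C_\theta)=\dim H^1(E_K;\C_{\theta^{-1}}),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Put $\mathscr F_i=\mathscr F(K_i)$ and $X=\Xs^\tau_{irr}(K_1\#K_2)$. By (B2),
$$\nu_X([\rho_1,\rho_2])=-\nu_{\mathscr F_1}(\rho_1)\,\nu_{\mathscr F_2}(\rho_2).$$
Conjugating only $\rho_1$ by $T$ preserves irreducibility of the pair. This defines an algebraic action on $X$ which preserves $\nu_X$. If neither $\rho_i$ is diagonal, then $[\rho_1,\rho_2]$ has stabilizer $\{\pm1\}$. If one of them is diagonal, then the point is fixed, and the other must be irreducible. So the fixed locus is
$$\big(\Xs^\tau_{irr}(K_1)\times\mathscr F_2^T\big)\sqcup\big(\mathscr F_1^T\times\Xs^\tau_{irr}(K_2)\big).$$
By Proposition \ref{prop:abelian}, $\nu_X$ restricts on the first part to $(-1)^{b_1(Y_2)}\nu_{\Xs^\tau_{irr}(K_1)}$. By \eqref{eq:fixed}, its integral there is $h(Y_2)\chi_\tau(K_1)$. The second part is symmetric.
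\end{proof}

\section{Chains on the complex sphere}\label{sec:chains}

Fix $\tau\notin\{0,\pm2\}$ and a square root $\kappa$ of $\tau^2/4-1$. Give $\mathfrak{sl}(2,\C)$ the form $\ip vw=\frac12\tr(vw)$. The formula $x=\tau/2+\kappa v$ identifies the conjugacy class $O=\{x\in G\mid\tr x=\tau\}$ with the sphere $\{\ip vv=1\}$, on which $\Gb$ acts as $\op{SO}(3,\C)$. We write $\ip xy$ for the product of the vectors corresponding to $x,y\in O$. Then $x^{-1}$ corresponds to $-v$, and
\begin{equation}\label{eq:trace}
\tr(xy^{-1})=\tau^2/2-2\kappa^2\ip xy.
\end{equation}
The pair $(x,y)$ is reducible exactly when $\ip xy=\pm1$, that is, when $\tr(xy^{-1})\in\{2,\tau^2-2\}$. It commutes exactly when $y=x^{\pm1}$. For $b\neq\pm1$, the pairs with $\ip xy=b$ form a single reduced free $\Gb$-orbit, and the circle $\{y\in O\mid\ip xy=b\}$ is isomorphic to $\C^*$.

\subsection{Arbitrary chains}

Put $[a]=(a+a^{-1})/2$. For $b=(b_1,\dots,b_n)$ with $b_i=[a_i]\neq\pm1$, define
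$$\Ch_b=\{(x_0,\dots,x_n)\in O^{n+1}\mid\ip{x_{i-1}}{x_i}=b_i\text{ for all }i\},$$
and let $e=(x_0,x_n):\Ch_b\to O\times O$. The variety $\Ch_b$ is smooth of dimension $n+2$, and $\Gb$ acts freely on it. Forgetting the last vertex has fibers $\C^*$, so
\begin{equation}\label{eq:chizero}
\chi(\Ch_b/\Gb)=0\qquad(n\geq2).
\end{equation}
Call a chain \emph{planar} if its vectors $v_0,\dots,v_n$ span a space of dimension two.

\begin{lemma}\label{lem:planar}
The morphism $e$ is smooth at every nonplanar chain. A planar chain satisfies $\ip{x_0}{x_n}=[a_1a_2^{\pm1}\cdots a_n^{\pm1}]$ for some choice of signs.
\end{lemma}

\begin{proof}
At a critical point of $e$ there are Lagrange multipliers $p_1,\dots,p_n$, not all zero, with $p_iv_{i-1}+p_{i+1}v_{i+1}\in\C v_i$ for $0<i<n$. Consecutive vectors are independent, so all $p_i$ are nonzero, and the chain is planar. The plane of a planar chain is nondegenerate because $b_1\neq\pm1$. Its unit circle is then a copy of $\C^*$ on which $\ip z{z'}=[z/z']$. This gives the second claim.
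\end{proof}

Define constructible functions on $O\times O$ as follows. Let $D_a$ equal $-1$ where $\ip vw=[a]$, and $0$ elsewhere. Let $W(v,w)$ be the number of null lines in $v^\perp$ which are not orthogonal to $w$. Thus $W$ is $2$ on irreducible pairs, $1$ on noncommuting reducible pairs, and $0$ on commuting pairs.

\begin{proposition}\label{prop:chains}
Suppose that $a_1a_2^{\pm1}\cdots a_k^{\pm1}\neq\pm1$ for all $k\leq n$ and all signs. Then
$$(-1)^ne_*1=(n-1)2^{n-2}\,W+\sum_{\pm}D_{a_1a_2^{\pm1}\cdots a_n^{\pm1}},$$
where the sum has $2^{n-1}$ terms.
\end{proposition}

\begin{proof}
Define convolution by $(f*f')(v,w)=\int_{y\in O}f(v,y)f'(y,w)\,d\chi$. The left-hand side is $D_{a_1}*\dots*D_{a_n}$. We claim that if $a,a',aa',a/a'\neq\pm1$, then
\begin{equation}\label{eq:conv}
D_a*D_{a'}=W+D_{aa'}+D_{a/a'},\qquad W*D_a=2W.
\end{equation}
Granting this, the coefficient $k_n$ of $W$ satisfies $k_1=0$ and $k_{n+1}=2k_n+2^{n-1}$. Hence $k_n=(n-1)2^{n-2}$.

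For the first identity we count the $y\in O$ with $\ip vy=[a]$ and $\ip yw=[a']$. Note that $[a]\neq\pm[a']$, so there is no solution if $w=\pm v$. Suppose that $\ip vw\neq\pm1$. The two equations define a line orthogonal to the nondegenerate plane spanned by $v$ and $w$. This line meets $O$ twice, unless it meets $O$ in that plane, in which case it does so once. The exception occurs exactly when $\ip vw$ is one of the distinct numbers $[aa']$, $[a/a']$. Finally, suppose that $w=\pm v+\xi$, with $\xi\in v^\perp$ null and nonzero. Choose a null vector $\xi'\in v^\perp$ with $\ip\xi{\xi'}=1$, and write $y=[a]v+p\xi+q\xi'$. The conditions become $q=[a']\mp[a]\neq0$ and $2pq=1-[a]^2$, so there is one solution.

For the second identity, note that $2-W(v,\cdot)$ is the sum of the indicator functions of the four lines $\pm v+\C\xi\subset O$, where $\C\xi\subset v^\perp$ is null. The circle $\{\ip yw=[a]\}$ has Euler characteristic zero. So $(W*D_a)(v,w)$ is the sum of the numbers of points in which these lines meet the circle. If $\ip\xi w\neq0$, each of the lines $\pm v+\C\xi$ meets it once. If $\ip\xi w=0$, then $w$ lies on one of these two lines, $\ip\cdot w=\pm1$ on both, and neither meets the circle. The total is $2W(v,w)$.
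\end{proof}

\subsection{Inscribed chains}

For $\gamma\in G-\{1\}$ let $Q_\gamma=\{x\in O\mid\tr(x\gamma)=\tau\}$. This is empty if $\gamma=-1$. Otherwise write $\gamma=s/2+g$ with $0\neq g\in\mathfrak{sl}(2,\C)$. Then $Q_\gamma$ is the conic cut out on the sphere by the plane
\begin{equation}\label{eq:plane}
\ip vg=\frac{\tau(2-s)}{4\kappa},\qquad\text{where }\ip gg=\frac{s^2}4-1.
\end{equation}
If $x\in Q_\gamma$ commutes with $\gamma$, this is the tangent plane at $x$, and $\ip xy=1$ for all $y\in Q_\gamma$. If $x$ does not commute with $\gamma$, the plane is transverse to the sphere at $x$. We deduce:
\begin{itemize}
\item[$(*)$] If all vertices of a chain in $\Ch_b$ lie on $Q_\gamma$, then none of them commutes with $\gamma$, and the plane \eqref{eq:plane} is transverse to $O$ at each of them.
\end{itemize}
Let $H_b$ be the quotient by $\Gb$ of the variety of tuples $(\gamma,x_0,\dots,x_n)$ such that $\gamma\neq1$, $(x_0,\dots,x_n)\in\Ch_b$, and all $x_i$ lie on $Q_\gamma$.

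\begin{proposition}\label{prop:inscribed}
Let $\Pi\subsetneq\C^2$ be a Zariski closed subset. There is a constant $c$, depending only on $\Pi$ and $\tau$, with the following property. For every $n\geq1$ and general $b\in\C^n$, at most $c\sqrt n\,2^n$ points of $H_b$ satisfy $(\tr\gamma,\ip{x_0}{x_n})\in\Pi$.
\end{proposition}

\begin{proof}
The trace $s$ determines $\gamma\neq\pm1$ up to conjugacy, and we fix a representative for each $s$. We first show that at most $2^{n+1}$ points of $H_b$ have a given value of $s$. By $(*)$, the orbit of $x_0$ under the centralizer of $\gamma$ is dense in a component of $Q_\gamma$, so there are at most two such orbits. Given $x_{i-1}$, the point $x_i$ lies on the circle $\{\ip{x_{i-1}}\cdot=b_i\}$. The plane of this circle misses $x_{i-1}$, so it differs from the plane \eqref{eq:plane}. This leaves at most two choices for $x_i$.

We may therefore discard $s\in\{\pm2,\tau^2-2\}$. For other $s$, the conic $Q_\gamma$ is a circle whose squared radius is
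$$\frac1z=\frac{4(\tau^2-2-s)}{(\tau^2-4)(s+2)}.$$
Here $z$ is a nonconstant M\"obius function of $s$. The group $\C^*$ of rotations about $g$ acts simply transitively on $Q_\gamma$. If the rotation $u$ takes $x$ to $y$, then $u+u^{-1}=2-(2-2\ip xy)z$. Let $u_i$ be the rotation taking $x_{i-1}$ to $x_i$. We obtain an injection from the rest of $H_b$ into the curve
$$\widetilde H=\{(z,u_1,\dots,u_n)\in\C\times(\C^*)^n\mid u_i+u_i^{-1}=2-(2-2b_i)z\text{ for all }i\}.$$
The condition involving $\Pi$ implies $P(z,u_1\cdots u_n)=0$, for a nonzero polynomial $P$ depending only on $\Pi$ and $\tau$. Let $d$ be its total degree.

The curve $\widetilde H$ is finite and flat of degree $2^n$ over the $z$-line. Choose $z_0\neq0$ with $P(z_0,\cdot)\not\equiv0$. For general $b$, none of the values of $u_1\cdots u_n$ over $z_0$ is a root of $P(z_0,\cdot)$. So $P(z,u_1\cdots u_n)$ vanishes identically on no component of $\widetilde H$, and we can bound its zeros by counting its poles on the smooth projective model.

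All the poles lie over $z=\infty$. The curve is unramified there, and its $2^n$ points are indexed by the orders $\epsilon_i=\pm1$ of the functions $u_i$. By the Cauchy--Schwarz inequality, the total order of the poles is at most
$$\sum_{\epsilon\in\{\pm1\}^n}d\,\big(1+|\epsilon_1+\dots+\epsilon_n|\big)\leq d\,(1+\sqrt n)\,2^n.$$
This proves the proposition.
\end{proof}

\section{Hyperbolic manifolds with negative invariant}\label{sec:negative}

\subsection{Tangles}

By a \emph{tangle} we mean a closed oriented $3$-manifold with an open ball removed, containing two disjoint properly embedded arcs and possibly some closed curves. Its boundary is identified with a standard sphere with four marked points. A vertical great circle $\gamma$ divides this sphere into a left and a right disk, each containing an upper and a lower endpoint. Base the fundamental group of the exterior at the top of $\gamma$. Choose meridians $x,x'$ for the upper and lower left endpoints, and $y,y'$ for the right ones, so that
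$$x'=x\gamma,\qquad y'=y\gamma.$$
The horizontal equator is then $\delta=xy^{-1}=x'y'^{-1}$.

The sum $\cT+\cT'$ is formed by gluing the right disk of $\cT$ to the left disk of $\cT'$. The \emph{closure} of a tangle is the link obtained by gluing its two disks to each other. The image $\Gamma$ of $\gamma$ is called the \emph{axis}.

Let $L$ be a link and $\eta$ a properly embedded arc in $E_L$, extended to have its ends on $L$. Removing a ball neighborhood of $\eta$ leaves a tangle in which $\gamma$ is the meridian of $\eta$. Killing $\gamma$ recovers $\pi_1E_L$, and the images of $x$ and $y$ in this group depend only on the homotopy class of $\eta$ relative to its ends. Neither statement is affected by inserting full twists along $\gamma$.

A theorem of Myers \cite[Thm.\ 1.1]{Myers} states that $\eta$ is homotopic relative to its ends to an \emph{excellent} arc. This means that the exterior of the arc in $E_L$ is irreducible, boundary-irreducible, atoroidal and anannular. We now define three tangles.

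\smallskip
\emph{The tangle $\cT_0$.} Let $J\subset S^3$ be the square knot, the sum of a trefoil and its mirror image, with meridian $\mu$ and longitude $\lambda$. Let $L_0$ be the boundary of an untwisted annulus with core $J$. Its exterior is the union of $E_J$ with the product of a pair of pants and a circle. Hence
\begin{equation}\label{eq:group}
\pi_1E_{L_0}=\langle\pi_1E_J,x,y\mid xy^{-1}=\mu,\ [\lambda,x]=[\lambda,y]=1\rangle,
\end{equation}
where $x,y$ are the meridians associated with a spanning arc of the annulus. Let $\cT_0$ be the tangle defined by an excellent arc homotopic to this one.

\smallskip
\emph{The tangle $\cT_1$.} This is needed only for Theorem \ref{thm:negative}(ii). Let $Y_1$ be $0$-surgery on a trefoil, and $K_1\subset Y_1$ the dual knot. Write $\pi_1E_{K_1}=\langle g_1,g_2\mid g_1g_2g_1=g_2g_1g_2\rangle$. The meridian of $K_1$ is the trefoil's longitude $l$, which we take to commute with $g_1$. Let $\cT_1$ be defined by an excellent arc in the class of $g_1g_2$. In $\pi_1E_{K_1}$ we then have $x=l^{\pm1}$, and $y=(g_1g_2)l^{\pm1}(g_1g_2)^{-1}$ commutes with $g_2$.

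Reducible representations have $\tr\rho(l)=2$. So by (K2), for general $\tau$ the scheme $\{\tr\rho(l)=\tau\}\subset\Rs(E_{K_1})$ consists of six reduced free $\Gb$-orbits. On each of them the pair $(\rho(x),\rho(y))$ is irreducible, because its members have the same eigenlines as $\rho(g_1)$ and $\rho(g_2)$.

\smallskip
\emph{The tangle $\cP$.} This is a single crossing in a ball, together with a crossing circle parallel to $\delta$. The circle bounds a disk which meets each strand once. Surgery of slope $1/N$ on it turns the crossing into a vertical column with an odd number of crossings.

\smallskip
From now on $\cT$ denotes $\cT_0$ in \emph{case (i)} and $\cT_0+\cT_1$ in \emph{case (ii)}. Insert $k$ full twists along $\gamma$ at the left disk of $\cT$, add $n$ copies of $\cP$, and take the closure. Call the result $L_{n,k}$. Each strand of $\cT_0$ has both ends on the same disk, whereas the strands of $\cT_1$ and $\cP$ run from left to right. So $L_{n,k}$ consists of one knot $K$ and $n$ crossing circles. In case (i) it lies in $S^3$. In case (ii) it lies in $Y_1$, and $[K]=\pm[K_1]$ generates $H_1(Y_1)\cong\Z$.

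Let $M_{n,k}$ be the exterior of $L_{n,k}$. We mark it by the meridian of $K$ and by the boundaries $\delta_1,\dots,\delta_n$ of the crossing disks.

\begin{lemma}\label{lem:hyperbolic}
There is a constant $k_0$ such that, for every $n\geq1$, the manifold $M_{n,k}$ is hyperbolic for some $0\leq k\leq k_0$.
\end{lemma}

\begin{proof}
The disks between consecutive tangles cut the complement of $L_{n,0}\cup\Gamma$ into pieces, each bounded by two thrice-punctured spheres. We claim that every piece has a complete hyperbolic structure of finite volume with totally geodesic boundary.

For $\cT_0$ and $\cT_1$, take neighborhoods of $\gamma$ and of the meridians of the two strands as parabolic locus. Since the arcs are excellent, this gives acylindrical pared manifolds, and Thurston's hyperbolization theorem applies \cite{Morgan}. The closure of $\cP$ together with its axis is obtained from the Borromean rings by a half twist along a twice-punctured disk. By Adams \cite{Adams}, this link is hyperbolic, and the punctured disk bounded by the axis is totally geodesic. Cutting along that disk proves the claim for $\cP$.

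The thrice-punctured sphere has a unique complete hyperbolic structure of finite area, so the pieces can be glued by isometries. In every rank one cusp, choose the horospherical annulus whose core has a fixed small length. These annuli fit together into horospherical tori, so the glued structure is complete. Thus $L_{n,0}\cup\Gamma$ is hyperbolic.

The manifolds $M_{n,k}$ are fillings of $\Gamma$ along distinct slopes. By the $2\pi$-theorem and hyperbolization, the number of nonhyperbolic fillings of one cusp is bounded by a universal constant; see \cite[Sec.\ 1]{HK}.
\end{proof}

The main computation is the following.

\begin{proposition}\label{prop:main}
For each fixed $k$, as $n\to\infty$,
$$2^{-n}\gen(M_{n,k})=\begin{cases}-(n-1)2^n+O(\sqrt n\,2^n)&\text{in case (i)},\\ -6n\,2^{n+1}+O(\sqrt n\,2^n)&\text{in case (ii)}.\end{cases}$$
\end{proposition}

We prove it in the next three subsections. We absorb the $k$ twists into $\cT_0$ and assume that $n\geq2$.

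\subsection{The representation scheme}\label{subsec:scheme}

Fix a very general $\tau$, the same for all $n$. Give the meridian of $K$ trace $\tau$, and give $\delta_i$ trace $\tau^2/2-2\kappa^2b_i$, where $b\in\C^n$ is general. The corresponding character scheme computes $\gen(M_{n,k})$.

Let $\As$ be the scheme of representations of the exterior of $\cT$ in which the meridians of both strands have trace $\tau$. Let $R_b\subset\As\times\Ch_b$ be defined by
\begin{equation}\label{eq:Rb}
x_0=\rho(x),\qquad x_n=\rho(y),\qquad\tr(x_i\rho(\gamma))=\tau\quad(0\leq i\leq n).
\end{equation}
Cutting the exterior of $\cP$ along its crossing disk leaves a thickened four-holed sphere. So, by van Kampen's theorem and \eqref{eq:trace}, $R_b$ is the representation scheme, with the given traces, of $M_{n,k}$ cut along all the crossing disks. Here $x_i$ and $x_i\rho(\gamma)$ are the upper and lower meridians on the disks between the tangles, numbered from right to left.

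Regluing a crossing disk is an HNN extension which identifies two pairs of pants. On $R_b$ these carry irreducible representations with the same boundary traces. They therefore lie in the same reduced free $\Gb$-orbit, and are conjugate by a unique morphism $R_b\to\Gb$. The choices for the stable letter are the lifts of this morphism to $G$, which form an \'etale double cover. By (B2),
\begin{equation}\label{eq:cover}
\gen(M_{n,k})=2^n\chi_B(R_b/\Gb).
\end{equation}
Let $Z\subset R_b$ be the closed subscheme $\{\rho(\gamma)=1\}$, and $R^\circ$ its open complement.

\subsection{Representations with $\rho(\gamma)\neq1$}

\begin{lemma}\label{lem:horizontal}
$\chi_B(R^\circ/\Gb)=O(\sqrt n\,2^n)$.
\end{lemma}

\begin{proof}
As $b$ varies in $(\C-\{\pm1\})^n$, the schemes $R^\circ$ are the fibers of a locally closed subscheme $\mathscr W\subset\As\times O^{n-1}$. Apart from open conditions, $\mathscr W$ is defined by $\tr(x_i\rho(\gamma))=\tau$ for $0<i<n$. By $(*)$, it is smooth over $\As$ of relative dimension $n-1$. Since $b$ is general, Corollary \ref{cor:family}(a) and (B2) give
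$$\nu_{R^\circ}=(-1)^n\nu_{\mathscr W}=-\nu_{\As}.$$
Let $\psi$ be the pushforward of $\nu_\As$ under $\rho\mapsto(\rho(\gamma),\rho(x),\rho(y))$. This is a bounded, conjugation invariant function which does not depend on $n$. Integrating along the fibers of $R^\circ/\Gb\to H_b$, and using $\dim\Gb=3$, we find
$$\chi_B(R^\circ/\Gb)=\int_{H_b}\psi(\gamma,x_0,x_n)\,d\chi.$$

If $\rho\in\As$ and $\tr\rho(\gamma)\notin\{2,\tau^2-2\}$, then $\rho$ is irreducible on the boundary sphere. By Lemma \ref{lem:isotropy}(a), the morphism $(\tr\rho(\gamma),\ip{\rho(x)}{\rho(y)}):\As\to\C^2$ has rank at most one at such a point. So its image lies in a proper Zariski closed subset $\Pi$, independent of $n$. By Proposition \ref{prop:inscribed}, the integrand above is supported on $O(\sqrt n\,2^n)$ points.
\end{proof}

\subsection{Representations with $\rho(\gamma)=1$}

Let $\Rs_0$ be the scheme of representations of the group \eqref{eq:group} with $\rho(x),\rho(y)\in O$, and let $e_0=(\rho(x),\rho(y)):\Rs_0\to O\times O$. Let $\Omega\subset O\times O$ be the set of noncommuting pairs with $\tr(xy^{-1})=\pm2$. It consists of three free $\Gb$-orbits. One has $\tr(xy^{-1})=-2$ and $W=2$. The other two have $\ip xy=1$ and $W=1$.

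\begin{lemma}\label{lem:satellite}
\begin{itemize}
\item[(a)] The morphism $e_0$ is smooth over noncommuting pairs with $(xy^{-1})^{12}\neq1$.
\item[(b)] $(e_0)_*\nu_{\Rs_0}=1+\mathbf 1_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The scheme-theoretic centralizer of a noncommuting pair in $O\times O$ is $\{\pm1\}$. On the locus $U$ of such pairs, the map $(x,y)\mapsto xy^{-1}$ to $G$ is smooth of relative dimension one. Let $\Rs'\subset\Rs(E_J)$ be the subscheme $\{\rho(\lambda)=\pm1\}$, mapped to $G$ by $\rho(\mu)$. Then
\begin{equation}\label{eq:product}
e_0^{-1}(U)=U\times_G\Rs',\qquad\text{and so }\nu_{\Rs_0}=-\nu_{\Rs'}\text{ over }U.
\end{equation}

Work over $\{\sigma\in G\mid\sigma^{12}\neq1\}$. By (K1) and (K2), the representation scheme of a trefoil is there the disjoint union of two parts. The abelian part maps isomorphically to the base. The irreducible part is smooth over the base, and its fiber over $\sigma$ is a copy of $Z(\sigma)/\{\pm1\}$, where $Z(\sigma)$ is the centralizer.

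The scheme $\Rs(E_J)$ is the fiber product over $G$ of the schemes of the two trefoils, and $\lambda$ is the product of their longitudes. By (K2), $\rho(\lambda)=1$ if both factors are abelian or both are irreducible. In the mixed cases, $\rho(\lambda)=-\sigma^{\pm6}\neq\pm1$. Hence $\Rs'\to G$ is smooth over this locus, with fiber
\begin{equation}\label{eq:fiber}
\{\text{point}\}\sqcup\big(Z(\sigma)/\{\pm1\}\big)^2.
\end{equation}
This proves (a).

For (b), fix $(x,y)$ and put $\sigma=xy^{-1}$. Since $\tau\neq0$, we have $\sigma\neq-1$. There are four cases.
\begin{itemize}
\item Suppose that $(x,y)\in\Omega$. Then $\sigma$ is parabolic, and \eqref{eq:fiber} is a point together with $\C^2$. Along these, $\Rs_0$ is smooth of dimensions $4$ and $6$. The integral over the fiber is $2$.
\item Suppose that $(x,y)\in U-\Omega$. The torus $Z(\sigma)$ acts on the fiber by conjugating the restriction to $\pi_1E_J$. It preserves $\nu_{\Rs_0}$, by \eqref{eq:product}. The only fixed point is the one which is abelian on $\pi_1E_J$. Near it, $\Rs'$ is the representation scheme of $0$-surgery on $J$. Proposition \ref{prop:abelian} gives $\nu_{\Rs'}=-1$ there, so the integral is $1$.
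\item Suppose that $y=x$. Then $\sigma=1$, and the fiber is a single point, trivial on $\pi_1E_J$. By (K1), $e_0$ is an isomorphism near it, so the integral is $1$.
\item Suppose that $y=x^{-1}$. The torus $Z(x)$ acts on the fiber by conjugation and preserves $\nu_{\Rs_0}$. Its only fixed point is abelian. Since $\tau$ is general, (K1) applies to $\sigma=x^2$, and the integral is again $1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:vertical}
The subscheme $Z$ is open in $R_b$. Moreover, $\chi_B(Z/\Gb)$ equals $-(n-1)2^n$ in case (i), and $-6n\,2^{n+1}$ in case (ii).
\end{lemma}

\begin{proof}
In case (i), put $m=n$ and $b'=b$. Then $Z$ is the fiber product
$$Z_{b'}=\Rs_0\times_{O\times O}\Ch_{b'}.$$
In case (ii), put $m=n+1$, and let $x_m$ be the upper meridian on the disk between $\cT_0$ and $\cT_1$. By the description of $\cT_1$, the scheme $Z$ is a disjoint union of six schemes $Z_{b'}$, where $b'=(b,b_m)$ and $b_m\neq\pm1$ does not depend on $b$. In both cases, the equations $\tr(x_i\rho(\gamma))=\tau$ hold on $R_b$ for $0\leq i\leq m$.

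Since $b$ is general, $b'$ satisfies the hypothesis of Proposition \ref{prop:chains}, and the numbers $[a_1a_2^{\pm1}\cdots a_m^{\pm1}]$ avoid any prescribed finite set. We may therefore assume that every pair $(x,y)$ with one of these inner products is irreducible, lies outside $\Omega$, and satisfies $(xy^{-1})^{12}\neq1$. By Lemmas \ref{lem:planar} and \ref{lem:satellite}(a), at each point of $Z_{b'}$ either the chain is nonplanar and $e$ is smooth, or the chain is planar and $e_0$ is smooth.

\emph{Openness.} We must show that $\rho(\gamma)=1$ holds scheme-theoretically on a neighborhood of each point of $Z$ in $R_b$. Suppose first that the chain is nonplanar, and choose three vertices whose vectors are independent. The three functions $\tr(x_i\gamma)-\tau$ on $O^{m+1}\times G$ vanish on $\{\gamma=1\}$. Their differentials in $\gamma$ are $2\kappa\ip{v_i}\cdot$, which are independent. So they locally generate the ideal of $\{\gamma=1\}$, as required.

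Now suppose that the chain is planar. Let $\As_0$ be the analog of $\As$ for $\cT_0$, so that $\Rs_0=\{\rho(\gamma)=1\}\subset\As_0$. Let $\rho\in\Rs_0$ be the image of our point, and let $F$ be the four-holed boundary sphere of $\cT_0$. Since $e_0$ is smooth at $\rho$, the function $\tr\rho(xy^{-1})$ has nonzero differential on $\Rs_0$. Thus $T_\rho\Rs_0$ has nonzero image in $H^1(F;\op{Ad}\rho)$. By Lemma \ref{lem:isotropy}(a), $T_\rho\As_0$ has the same image.

Coboundaries vanish on $\gamma$, because $\rho(\gamma)=1$. Hence every cocycle in $T_\rho\As_0$ vanishes on $\gamma$, that is, $T_\rho\As_0=T_\rho\Rs_0$. As the closed subscheme $\Rs_0$ is smooth at $\rho$, it coincides with $\As_0$ near $\rho$. This proves openness.

\emph{The count.} We have $\nu_{Z_{b'}}=(-1)^m\nu_{\Rs_0}$ everywhere. Where $e$ is smooth, this follows from (B2), since $e$ has relative dimension $m-2$. Where $e_0$ is smooth, both schemes are smooth and their dimensions differ by $m-2$. Passing to the quotient by $\Gb$ changes the sign once more. By Lemma \ref{lem:satellite}(b) and \eqref{eq:chizero},
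$$\chi_B(Z_{b'}/\Gb)=(-1)^{m+1}\int_{\Ch_{b'}/\Gb}(1+\mathbf 1_\Omega\circ e)\,d\chi=(-1)^{m+1}\chi\big(e^{-1}(\Omega)/\Gb\big).$$
The terms $D_a$ in Proposition \ref{prop:chains} vanish on $\Omega$, and the values of $W$ on its three orbits add up to $4$. Therefore
$$\chi_B(Z_{b'}/\Gb)=-4(m-1)2^{m-2}=-(m-1)2^m.$$
Taking $m=n$ in case (i), and six copies with $m=n+1$ in case (ii), gives the lemma.
\end{proof}

Proposition \ref{prop:main} follows from \eqref{eq:cover} and Lemmas \ref{lem:horizontal} and \ref{lem:vertical}.

\subsection{Proof of Theorem \ref{thm:negative}}

By Proposition \ref{prop:main}, we can choose $n$ so large that $\gen(M_{n,k})<0$ for all $0\leq k\leq k_0$. By Lemma \ref{lem:hyperbolic}, one of these manifolds is hyperbolic. Fill its crossing circles one at a time, along slopes $1/N_1,\dots,1/N_n$. If each $N_i$ is large in terms of the preceding ones, then every filling is hyperbolic, by Thurston's Dehn surgery theorem \cite{Thurston}. Every filling also has $\gen<0$, by Proposition \ref{prop:filling}.

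These surgeries only twist $K$ along the crossing disks. They do not change the ambient manifold, the meridian of $K$, or its homology class. In case (i) we obtain hyperbolic knots in $S^3$. By Proposition \ref{prop:filling}, their invariants $\chi_{CL}$ tend to $-\infty$ as $N_n\to\infty$.

In case (ii) we obtain a hyperbolic knot $K'\subset Y_1$ with $\chi_{CL}(K')<0$, whose class generates $H_1(Y_1)\cong\Z$. Its meridian $\beta$ is null-homologous in $E_{K'}$, and any longitude $\alpha$ generates $H_1(E_{K'})\cong\Z$. So the fillings along $\alpha\beta^N$ are integral homology spheres. They are hyperbolic for large $N$, and Proposition \ref{prop:filling} shows that $\lambda^P\to-\infty$.

In each case the manifolds are Dehn fillings of one hyperbolic manifold, so their volumes are bounded.\qed

\section{Highly twisted knots}\label{sec:positive}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
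Encircle each twist region by a crossing circle. The resulting fully augmented link is hyperbolic; see \cite{Purcell}. Mark its exterior $M$ by the meridian of the knot and the boundaries of the crossing disks. By $r$ applications of Proposition \ref{prop:filling}, it suffices to prove that $\gen(M)>0$.

Cutting $M$ along the crossing disks gives the exterior of a connected planar graph, which is a handlebody $H$. Its boundary is decomposed into $2r$ pairs of pants, two for each disk, by $3r$ curves homotopic to marking curves. Prescribe general traces on the marking curves, and let $X$ be the scheme of characters of $H$ with these traces. Every pair of pants carries an irreducible representation. As in Section \ref{subsec:scheme}, the character scheme of $M$ with these traces is an \'etale cover of $X$ of degree $2^r$. So $\gen(M)=2^r\chi_B(X)$.

Since $\pi_1\partial H\to\pi_1H$ is onto, $X_{red}$ is a closed subvariety of the variety of characters of $\partial H$ with the given traces. The pants are rigid and irreducible, and no prescribed trace is $\pm2$. Hence the torus $(\C^*)^{3r}$ of twists along the curves acts transitively on the latter variety, which is therefore itself an algebraic torus.

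For a closed irreducible subvariety $S$ of an algebraic torus, the index formula of Franecki and Kapranov \cite{FK} identifies $(-1)^{\dim S}\int\op{Eu}(S)\,d\chi$ with the degree of the Gauss map of its conormal variety. In particular this number is nonnegative, and it is $1$ for a point. By (B1), $\chi_B(X)\geq0$, and the inequality is strict if $X$ has an isolated point.

Near a lift of the holonomy, the traces of the marking curves define a finite open map from the character variety of $M$ to $\C^{r+1}$ \cite[Ch.\ 5]{Thurston}. Its image contains general traces, and for these $X$ has an isolated point. Hence $\gen(M)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Abouzaid and C. Manolescu, \emph{A sheaf-theoretic model for $\SL$ Floer homology}, J. Eur. Math. Soc. \textbf{22} (2020). arXiv:1708.00289.

\bibitem{Adams} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985).

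\bibitem{Behrend} K. Behrend, \emph{Donaldson-Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem{BF} K. Behrend and B. Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008).

\bibitem{BC} H. Boden and C. Curtis, \emph{The $\SL$ Casson invariant for knots and the $\widehat A$-polynomial}, Canad. J. Math. \textbf{68} (2016). arXiv:1411.5647.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994).

\bibitem{CM} L. C\^ot\'e and C. Manolescu, \emph{A sheaf-theoretic $\SL$ Floer homology for knots}, Proc. Lond. Math. Soc. \textbf{119} (2019). arXiv:1811.07000.

\bibitem{CN} L. C\^ot\'e and I. Neithalath, \emph{On the sheaf-theoretic $\SL$ Casson-Lin invariant}, arXiv preprint, July 2019.

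\bibitem{Curtis} C. Curtis, \emph{An intersection theory count of the $\op{SL}_2(\C)$-representations of the fundamental group of a $3$-manifold}, Topology \textbf{40} (2001).

\bibitem{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000).

\bibitem{Goldman} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986).

\bibitem{HK} C. Hodgson and S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005). arXiv:math/0204345.

\bibitem{JS} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012). arXiv:0810.5645.

\bibitem{LQ} W.-P. Li and Z. Qin, \emph{Donaldson-Thomas invariants of certain Calabi-Yau $3$-folds}, Comm. Anal. Geom. \textbf{21} (2013).

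\bibitem{MRR} F. M. Maley, D. Robbins and J. Roskies, \emph{On the areas of cyclic and semicyclic polygons}, Adv. in Appl. Math. \textbf{34} (2005). arXiv:math/0407300.

\bibitem{Morgan} J. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984.

\bibitem{Myers} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993).

\bibitem{PP} L. Paoluzzi and J. Porti, \emph{Non-standard components of the character variety for a family of Montesinos knots}, arXiv:1111.0933.

\bibitem{Purcell} J. Purcell, \emph{An introduction to fully augmented links}, Contemp. Math. \textbf{541}, Amer. Math. Soc., 2011.

\bibitem{Thurston} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Zentner} R. Zentner, \emph{Representation spaces of pretzel knots}, Algebr. Geom. Topol. \textbf{11} (2011). arXiv:1012.2876.

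\end{thebibliography}
\end{document}
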